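# Exponential convergence of least-squares collocation with multiquadrics and Gaussians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiquadrics and Gaussians are used in Kansa-type collocation because they are expected to converge exponentially, yet the quantitative theory of overtesting deals with kernels of finite smoothness. We prove inverse and approximation inequalities for multiquadric and Gaussian trial spaces on arbitrary quasi-uniform centers, with constants independent of the shape parameter. It follows that a least-squares method of lines for surface diffusion is stable with a number of collocation points proportional to the number of centers. It converges exponentially to analytic solutions and at the optimal order to Sobolev solutions. On algebraic surfaces this holds uniformly up to the flat limit. For elliptic boundary value problems, we prove exponential convergence under linear overtesting and determine the growth of the stability constant. Without overtesting, the method can diverge for analytic data.

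## 1. Introduction

On a closed manifold $\mathcal S\subset\mathbb R^d$ of dimension $d_{\mathcal S}$, we seek the solution $u^*$ of
$$\dot u+\mathcal Lu=f\ \text{ on }\mathcal S\times(0,T],\qquad u(\cdot,0)=g,\qquad \mathcal Lu:=-\nabla_{\mathcal S}\cdot(A\nabla_{\mathcal S}u).\tag{1.1}$$
Sect. 2 lists the hypotheses.

Chen, Cheung and Ling [3] expand the solution in kernel translates at centers $Z$ and test (1.1) on a larger set $Y$. For a kernel reproducing $H^m(\mathcal S)$, they obtain the order $m-2-d_{\mathcal S}/2$ when the fill distances satisfy $h_Y^{m-2}\lesssim h_Z^m$. Their computations suggest that $|Y|$ proportional to $|Z|$ is enough. As in the elliptic theory [5], the analysis rests on an inverse inequality for kernels of finite smoothness; see [10] for recent inequalities of this kind.

Kansa's method [12], however, was introduced with multiquadrics, and much of its appeal comes from the exponential accuracy observed with infinitely smooth kernels [4]. Exponential bounds are known for interpolation of native space functions [16, 23]. It is also known that sufficiently dense testing stabilizes collocation [15, 25], but these results do not say how dense it must be for such kernels.

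The obstacle is the inverse inequality. It is available on spheres [18] and for Gaussians on all of $\mathbb R^d$ [17], where Fourier analysis diagonalizes the kernel. Its natural form fails for clustered centers [19]. Equispaced Gaussians on an interval are analyzed in [1, 21], and least-squares time stepping was proposed in [22]. The absence of sharp inverse estimates for Gaussians, and the mismatch between their error and stability bounds, are pointed out in [27].

We treat scattered centers on general surfaces and domains. Let $\varepsilon$ be the shape parameter, and put $\kappa=1$ for multiquadrics and $\kappa=2$ for Gaussians. Sect. 3 proves the inverse inequality (Thm. 3.5) and matching approximation estimates (Thm. 3.6). In Sects. 4 and 5 we show that $|Y|\le C|Z|$ collocation points give the error $O(h_Z^{m-2})$ for solutions in $H^m$, however large $m$ is, and the error
$$O\Big(\exp\big(-c\min\{h_Z^{-1},(\varepsilon h_Z)^{-\kappa}\}\big)\Big)$$
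for analytic solutions (Thms. 4.2 and 5.1). The solution need not belong to the native space. Sect. 6 covers Kansa's original setting of a boundary value problem (Thm. 6.3). To our knowledge, these are the first proofs of exponential convergence under linear overtesting in such geometries. Sect. 7 shows by examples where the results stop.

## 2. Notations and preliminaries

### 2.1. Surfaces and norms

Let $\mathcal S$ be a closed, connected $C^\infty$ submanifold, scaled to lie in $\mathbb B:=\{|x|\le1/2\}$. We call $\mathcal S$ *analytic* if it is a real-analytic submanifold. We call it *algebraic* if, in addition, it lies in a complex algebraic variety of dimension $d_{\mathcal S}$. Spheres, tori of revolution, and all compact components of regular level sets of polynomials are algebraic. The tensor $A$ is smooth, independent of time, and symmetric positive definite on the tangent spaces.

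We write $\|\cdot\|_s$ for the $H^s(\mathcal S)$-norm and $\|v\|_{\infty,E}:=\sup_E|v|$. Fix a radius $0<r\le1$ and integers
$$j_0:=\lfloor1+d_{\mathcal S}/2\rfloor,\qquad m\ge j_0+2,\qquad M:=m+1.$$
For compact $E\subset\mathbb B$, let $\mathcal A_r(E)$ be the space of bounded holomorphic functions on the complex $r$-neighborhood of $E$ that are real at real points, with the supremum norm. If $\mathcal S$ is analytic, the closest point extension puts every analytic function on $\mathcal S$ into some $\mathcal A_r(\mathcal S)$.

We use the Ehrenpreis cutoffs [11, Sect. 1.4]. Convolve a fixed smooth cutoff $K$ times with a mollifier of radius $c/K$. The result $\chi_K$ has derivatives of each fixed order bounded independently of $K$, and $|D^\alpha\chi_K|\le(CK)^{|\alpha|}$ for $|\alpha|\le K$. If $F$ is holomorphic on a fixed complex neighborhood of the supports, Cauchy's estimates give
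$$\|\chi_KF\|_{H^K}\le(CK)^K\sup|F|.\tag{2.1}$$

**Lemma 2.1.** *For $g\in\mathcal A_r(E)$ and $t\ge1$, there is a real trigonometric polynomial $G=\sum_{\xi\in\mathbb Z^d,\,|\xi|\le t}G_\xi e^{i\xi\cdot x}$ with $|G_\xi|\le\|g\|_{\mathcal A_r}$ and*
$$\|D^\alpha(g-G)\|_{\infty,E}\le Ce^{-ct}\|g\|_{\mathcal A_r},\qquad|\alpha|\le M.$$

*Proof.* For bounded $t$, take $G=0$. Otherwise take the partial Fourier sum of $\chi_Kg$ on $[-\pi,\pi]^d$, where $\chi_K=1$ near $E$. By (2.1), its error in $H^{M+d}$ is at most $t^{M+d}(CK/t)^K\|g\|_{\mathcal A_r}$. Choose $K=\lfloor t/(eC)\rfloor$. ∎

### 2.2. Kernels and shape parameters

Let $\Phi(x):=\phi(\varepsilon|x|)$, where
$$\phi(s)=e^{-s^2}\quad(\kappa=2)\qquad\text{or}\qquad\phi(s)=(1+s^2)^\beta,\ \ \beta<1,\ \beta\ne0\quad(\kappa=1).$$
This includes the multiquadric and the inverse multiquadric. Writing $\phi$ as a mixture of Gaussians gives
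$$\phi(|x|)=1\mp\int_{\mathbb R^d}(1-\cos\xi\cdot x)\,W(\xi)\,d\xi.\tag{2.2}$$
Here $W$ is a positive multiple of $e^{-|\xi|^2/4}$ or of $\int_0^\infty s^{-\beta-1-d/2}e^{-s-|\xi|^2/4s}ds$, respectively. The plus sign applies if $0<\beta<1$. In the other cases the sign is minus and $\int W=1$. From these formulas,
$$W(\xi)\ge ce^{-C|\xi|^\kappa},\qquad\int|\xi|^2e^{c|\xi|^\kappa}W(\xi)\,d\xi<\infty.\tag{2.3}$$

Let $Z\subset\mathcal S$ have fill distance $h_Z$ and separation distance $q_Z\ge h_Z/\rho$, both measured in the Euclidean metric. The trial space is
$$\mathcal U_Z:=\operatorname{span}\{\Phi(\cdot-z):z\in Z\},$$
without polynomial augmentation. Put
$$n:=h_Z^{-1},\qquad\Gamma:=(n/\varepsilon)^\kappa,\qquad k:=\min\{n,\Gamma\},\qquad\Lambda:=n\log(1+\Gamma/n).$$
The number $\Gamma$ measures how flat the kernel is relative to the centers. Note that $k/2\le\Lambda\le\Gamma$.

**Assumption 1.** *We have $\Gamma\ge C_0\log n$, and one of the following holds:*

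1. *$\mathcal S$ is algebraic;*
2. *$\mathcal S$ is analytic and $\Gamma\le an$ for some fixed $a$;*
3. *$\Gamma\le C_1\log n$ for some fixed $C_1$.*

Case 1 allows every fixed $\varepsilon$, and also $\varepsilon\to0$ at any speed. Case 2 allows multiquadrics with fixed $\varepsilon$ and Gaussians with $\varepsilon\gtrsim h_Z^{-1/2}$. Case 3 applies to every smooth surface.

Constants $c,C>0$ may depend on $\mathcal S,A,T,\phi,\rho,a,m,r$, but never on $Z,Y,\varepsilon,C_0,C_1$. The constant $C_0\ge2$ is chosen after them, so large that the powers of $n$ met below are absorbed by factors $e^{-ck}$ after decreasing $c$. All statements are for $n\ge n_0$, where $n_0$ may also depend on $C_0$ and $C_1$.

### 2.3. Band-limited functions on surfaces

We call
$$v(x)=\sum_{|\alpha|\le2}x^\alpha\int_{|\xi|\le t}e^{i\xi\cdot x}\,d\mu_\alpha(\xi)$$
a *wave of degree $t$ and size $b$* if the total variations of the measures $\mu_\alpha$ sum to at most $b$.

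We also need Sadullaev's theorem [24]. Let $\mathcal S$ be algebraic, and let a local parametrization $\varphi$ be holomorphic near a closed complex ball $B^{\mathbb C}$. Then, for each real ball $D'\subset B^{\mathbb C}$, there is $C$ such that all polynomials $p$ satisfy
$$\sup_{B^{\mathbb C}}|p\circ\varphi|\le e^{C\deg p}\sup_{D'}|p\circ\varphi|.\tag{2.4}$$
The last assertion of the next lemma is a Sobolev version of the tangential Markov inequality in [2].

**Lemma 2.2.** *For all sufficiently large $t$ and $0\le j\le M$, waves of degree $t$ and size $b$ satisfy*
$$\|v\|_M\le Ct^{M-j}\|v\|_j+bR(t),$$
*where $R(t)$ decays faster than any power of $t$. If $\mathcal S$ is analytic, then $R(t)=Ce^{-t}$. If $\mathcal S$ is algebraic, polynomials of degree at most $t$ satisfy the inequality without the last term.*

*Proof.* Take finitely many parametrizations $\varphi$ on the ball $B_3\subset\mathbb R^{d_{\mathcal S}}$ such that the images of $B_1$ cover $\mathcal S$. Let $w=\chi\cdot(v\circ\varphi)$, where $\chi=1$ on $B_1$ and $\operatorname{supp}\chi\subset B_2$. For $\sigma\ge1$,
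$$\|w\|_{H^M}\le C\sigma^{M-j}\|v\|_j+\big\|(1+|\zeta|^2)^{M/2}\hat w\big\|_{L^2(|\zeta|\ge\sigma)}.$$

Let $v$ be a wave and let $\sigma$ be a large multiple of $t$. For $|\zeta|\ge\sigma$, the phase $\xi\cdot\varphi(y)-\zeta\cdot y$ has gradient at least $|\zeta|/2$. Integration by parts gives $|\hat w(\zeta)|\le C_Nb|\zeta|^{-N}$ for every $N$, which proves the first claim.

If $\mathcal S$ is analytic, choose $\varphi$ holomorphic near the closed complex ball of radius 3. There $|v\circ\varphi|\le be^{Ct}$. With $\chi=\chi_K$, (2.1) bounds the Fourier tail by $\sigma^M(CK/\sigma)^Kbe^{Ct}$. This is at most $be^{-t}$ if $\sigma=eCK$ and $K$ is a large multiple of $t$.

For a polynomial on an algebraic surface, (2.4) allows the same argument with $b=\|v\|_{\infty,\mathcal S}\le C\|v\|_M$. The remainder is then absorbed by the left side. ∎

## 3. Trial spaces

Throughout, $\nu$ denotes a real measure on $\mathbb B$ of total variation at most one. Its potential is $U^\nu:=\Phi*\nu$, and $\hat\nu(\xi):=\int e^{-i\xi\cdot x}d\nu(x)$. Trial functions are multiples of potentials of measures on $Z$. Moreover, the Hahn–Banach theorem gives, for compact $E\subset\mathbb B$ and continuous $g$,
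$$\inf_{u\in\mathcal U_Z}\|g-u\|_{\infty,E}=\sup\Big\{\int g\,d\nu:\ \operatorname{supp}\nu\subset E,\ U^\nu|_Z=0\Big\}.\tag{3.1}$$
Both the inverse and the approximation inequality will therefore follow from estimates for potentials.

### 3.1. Two estimates for potentials

The first estimate says that potentials are nearly band-limited on $\mathcal S$.

**Lemma 3.1.** *Let Assumption 1 hold. For each $\theta>0$ there is $c_\theta>0$, with $c_\theta\to\infty$ as $\theta\to\infty$, such that for $n\ge n_0(\theta)$ and $0\le j\le M$,*
$$\|U^\nu\|_M\le C(\theta n)^{M-j}\|U^\nu\|_j+n^{2M+3}e^{-c_\theta\Lambda}.$$
*The constant $C$ does not depend on $\theta$.*

*Proof.* Put $\omega:=(n/\Gamma)^{1/\kappa}=\varepsilon n^{1/\kappa-1}$ and $K:=\lceil\theta n\rceil$. By (2.3), $\int|\xi|^KW\le C^KK^{K/\kappa}$. Expand the cosine in (2.2). The Taylor polynomial $p$ of $\Phi$ of degree $K-1$ then satisfies, on $\{|x|\le1\}$,
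$$\|\Phi-p\|_{C^M}\le\frac{C\varepsilon^K}{(K-M)!}\int|\xi|^KW\le\Big(\frac{C\omega}{\min\{\theta,1\}}\Big)^K.$$
Hence there is $C_\theta\ge2$, independent of $\theta$ for $\theta\ge1$, such that
$$\|\Phi-p\|_{C^M}\le\omega^{K/2}\le e^{-\theta\Lambda/8}\qquad\text{if }\Gamma\ge C_\theta n.\tag{3.2}$$
If $\mathcal S$ is algebraic and $\Gamma\ge C_\theta n$, apply Lem. 2.2 to the polynomial $p*\nu$ and use (3.2).

In all remaining cases, $\Gamma\le\max\{a,C_\theta\}n$. Let $\tilde\Phi$ be obtained from $\Phi$ by restricting the integral in (2.2) to $\varepsilon|\xi|\le\theta n$. By (2.3) and $\varepsilon\le n$,
$$\|\Phi-\tilde\Phi\|_{C^M}\le Cn^{M+2}e^{-c\theta^\kappa\Gamma}.$$
Since $1-\cos s=s^2\int_0^1(1-\tau)\cos(\tau s)\,d\tau$, the function $\tilde\Phi*\nu$ is a wave of degree $\theta n$ and size $Cn^2$. Apply Lem. 2.2 to it.

It remains to bound $R(\theta n)$. If $\mathcal S$ is analytic, then $R(\theta n)=Ce^{-\theta n}$ and $\Lambda\le n\log(1+\max\{a,C_\theta\})$. In case 3, $\Lambda\le C_1\log n$, so $R(\theta n)\le e^{-\theta\Lambda}$ for large $n$. ∎

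The second estimate recovers $\hat\nu$ from the potential, at a cost governed by the same exponent $\Lambda$. It needs no geometric hypothesis.

**Lemma 3.2.** *Let $\nu$ be supported in a compact set $E\subset\mathbb B$. Then*
$$|\hat\nu(\xi)|^{d+2}\le C(1+\varepsilon)^de^{C(|\xi|/\varepsilon)^\kappa}\|U^\nu\|_{\infty,E}\qquad\text{for all }\xi\in\mathbb R^d.\tag{3.3}$$
*If $\Gamma\ge1$ and $\theta n\ge1$, then, with $C$ independent of $\theta$,*
$$\max_{|\xi|\le\theta n}|\hat\nu(\xi)|\le Cn\,e^{C(\theta+\theta^2)\Lambda}\|U^\nu\|_{\infty,E}^{1/(d+2)}+e^{-\theta n}.\tag{3.4}$$

*Proof.* If (2.2) has the minus sign, then $\int|\hat\nu(\varepsilon\xi)|^2W\,d\xi=\int U^\nu d\nu$. Otherwise, pick $z\in E$ and put $\mu:=\nu(E)$ and $\nu_0:=\nu-\mu\delta_z$. Computing $\int U^{\nu_0}d\nu_0$ once by (2.2) and once by expanding $\nu_0$ gives
$$\mu^2+\int|\hat\nu_0(\varepsilon\xi)|^2W\,d\xi=2\mu U^\nu(z)-\int U^\nu d\nu\le3\|U^\nu\|_{\infty,E}.$$
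In both cases, (2.3) yields
$$\int|\hat\nu(\varepsilon\xi)|^2e^{-C|\xi|^\kappa}d\xi\le C\|U^\nu\|_{\infty,E}.$$
The function $\hat\nu$ has Lipschitz constant $1/2$. If $b=|\hat\nu(\xi_0)|$, then $|\hat\nu(\varepsilon\xi)|\ge b/2$ on the ball of radius $b/(1+\varepsilon)$ about $\xi_0/\varepsilon$. This proves (3.3).

If $\Gamma\le n$, then $\Gamma\le2\Lambda$, and (3.4) follows at once. Let $\Gamma>n$, so that $\omega=(n/\Gamma)^{1/\kappa}<1$ and $n\le2\Lambda$. By (3.3),
$$b:=\max_{|\xi|\le\omega\theta n}|\hat\nu(\xi)|\le Cn\,e^{C\theta^\kappa n}\|U^\nu\|_{\infty,E}^{1/(d+2)}.$$
We extrapolate from this smaller ball. Fix $|\xi|\le\theta n$ and put $K:=\lceil6\theta n\rceil$. The Taylor polynomial $p$ of degree $K-1$ of $s\mapsto\hat\nu(s\xi)$ has error at most $(|s|\theta n/2)^K/K!\le(|s|/4)^K$. Chebyshev's growth bound, applied from $[-\omega,\omega]$, gives
$$|p(1)|\le(2/\omega)^K\big(b+(\omega/4)^K\big).$$
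Thus $|\hat\nu(\xi)|\le(2/\omega)^Kb+2^{1-K}\le e^{14\theta\Lambda}b+e^{-\theta n}$. ∎

### 3.2. Inverse inequality

**Lemma 3.3.** *Let Assumption 1 hold. If $U^\nu$ vanishes on a subset of $\mathcal S$ with fill distance at most $4h_Z$, then $\|U^\nu\|_{\infty,\mathcal S}\le e^{-c\Lambda}$.*

*Proof.* The scattered zeros lemma [8, Lem. 10] gives $\|U^\nu\|_0\le Cn^{-M}\|U^\nu\|_M$. Use Lem. 3.1 with $j=0$ and with $\theta$ so small that its first term can be absorbed. Then apply the Sobolev embedding. ∎

Fix a real even Schwartz function $\psi$ with $\psi(0)=1$ and Fourier support in the unit ball. By a packing argument, there is $b_0$ with the following property.

**(D)** If $X\subset\mathbb R^d$ is finite and $\delta$-separated, and $t\ge b_0/\delta$, then the off-diagonal absolute row sums of $[\psi(t(x-x'))]_{x,x'\in X}$ are at most $1/2$.

**Lemma 3.4.** *Under Assumption 1, every $u=\sum_z\lambda_z\Phi(\cdot-z)$ satisfies*
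$$\|\lambda\|_{\ell^1}\le e^{C\Lambda}\|u\|_{\infty,Z}.\tag{3.5}$$
*Moreover, $e^{c\Lambda}\le\|\Phi(Z,Z)^{-1}\|_{\ell^2\to\ell^2}\le e^{C\Lambda}$.*

*Proof.* Normalize $\|\lambda\|_{\ell^1}=1$, put $\nu=\sum\lambda_z\delta_z$, and let $|\lambda_{z_0}|$ be maximal. With $\theta=b_0\rho$, property (D) gives
$$cn^{-d}\le\tfrac12|\lambda_{z_0}|\le\Big|\int\psi(\theta n(x-z_0))\,d\nu\Big|\le C\max_{|\xi|\le\theta n}|\hat\nu(\xi)|.$$
Now (3.4) with $E=Z$ proves (3.5) and the upper bound for the inverse. This step uses only the separation of $Z$ and $\Lambda\ge\log n$. For the lower bound, choose $\lambda$ so that $u$ vanishes at all centers but one, and apply Lem. 3.3. ∎

The classical upper bound has $\Gamma$ in place of $\Lambda$ [26, Ch. 12]. For a fixed Gaussian it is $\exp(Ch_Z^{-2})$. Lem. 3.4 shows that the true exponent on an algebraic surface has order $h_Z^{-1}|\log h_Z|$, which is the order in the classical error bound [26, Thm. 11.22].

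We now play the coefficient bound against the spectral tail, as is done on the sphere in [18].

**Theorem 3.5.** *Under Assumption 1,*
$$\|u\|_s\le Ch_Z^{j-s}\|u\|_j\qquad\text{for all }u\in\mathcal U_Z\text{ and integers }0\le j\le s\le M.$$

*Proof.* Combine Lem. 3.1, for a sufficiently large fixed $\theta$, with (3.5). This gives
$$\|u\|_M\le Cn^{M-j}\|u\|_j+e^{-\Lambda}\|u\|_{\infty,Z}.$$
The last term is at most $\frac12\|u\|_M$ for large $n$. Interpolation between $H^j$ and $H^M$ gives the other values of $s$. ∎

### 3.3. Approximation outside the native space

Let $P$ be the $L^2(\mathcal S)$-orthogonal projection onto $\mathcal U_Z$.

**Theorem 3.6.** *Under Assumption 1, for integers $1\le s\le m$ and $0\le j\le s$,*
$$\|g-Pg\|_j\le Ch_Z^{s-j}\|g\|_s,\qquad\|g-Pg\|_m\le Ce^{-ck}\|g\|_{\mathcal A_r(\mathcal S)}.\tag{3.6}$$

*Proof.* We first approximate plane waves. Let $\nu$ be supported in $\mathcal S$ with $U^\nu|_Z=0$. By Lem. 3.3 and (3.4), there is a small fixed $\theta_0$ such that $|\hat\nu(\xi)|\le e^{-ck}$ for $|\xi|\le\theta_0n$. By (3.1), each $w=\cos(\xi\cdot x+b)$ with $|\xi|\le\theta_0n$ has an approximant $u_w\in\mathcal U_Z$ with $\|w-u_w\|_{\infty,\mathcal S}\le e^{-ck}$. Thm. 3.5 gives $\|w-u_w\|_M\le Cn^M$. Interpolating between $L^2$ and $H^M$ and decreasing $c$, we obtain
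$$\|w-u_w\|_m\le e^{-ck}.\tag{3.7}$$

Let $g\in H^s(\mathcal S)$ and $\sigma:=(d-d_{\mathcal S})/2$. Extend $g$ boundedly to a periodic function in $H^{s+\sigma}([-\pi,\pi]^d)$, and let $G$ be its Fourier sum over $|\xi|\le\theta_0n$. The trace is bounded from $H^{j+\sigma}$ to $H^j(\mathcal S)$ for $j>0$, and from $B^\sigma_{2,1}$ to $L^2(\mathcal S)$. Hence $\|g-G\|_j\le Cn^{j-s}\|g\|_s$ for $0\le j\le s$.

Replace each of the $O(n^d)$ plane waves in $G$ by its approximant. By (3.7), the resulting $v\in\mathcal U_Z$ satisfies the same estimates as $G$. Finally, Thm. 3.5 gives
$$\|g-Pg\|_j\le\|g-v\|_j+Cn^j\|g-v\|_0.$$
For $g\in\mathcal A_r(\mathcal S)$, argue in the same way with $G$ from Lem. 2.1. ∎

## 4. Semi-discretized solution and its convergence

### 4.1. Collocation with linear overtesting

Let $Y=\{y_i\}\subset\mathcal S$. Partition $\mathcal S$ into cells $V_i\ni y_i$ of diameter at most $\delta_Y$ and area $|V_i|$. Voronoi cells give $\delta_Y\le2h_Y$. We impose the condition
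$$\delta_Y\le\eta h_Z\tag{4.1}$$
with a fixed $\eta\in(0,1]$. It can be met with $|Y|\le C\eta^{-d_{\mathcal S}}|Z|$ points.

Put $(v,w)_Y:=\sum_i|V_i|v(y_i)w(y_i)$, and let $P_Y$ be the corresponding least-squares projection onto $\mathcal U_Z$. The semi-discretized solution is defined by
$$\dot u_Z+P_Y\mathcal Lu_Z=P_Yf,\qquad u_Z(0)=P_Yg.\tag{4.2}$$
In terms of coefficients, with $Q=\operatorname{diag}(|V_i|^{1/2})$, this reads
$$\dot\lambda=\big(Q\Phi(Y,Z)\big)^\dagger Q\big(f(Y,t)-[\mathcal L\Phi](Y,Z)\lambda\big).$$
For cells of equal area, it is the ODE system used in [3].

### 4.2. Stability

On $\mathcal U_Z$, put $\mathcal L_Y:=P_Y\mathcal L$ and $\mathcal L_Z:=P\mathcal L$. The Galerkin operator $\mathcal L_Z$ is symmetric and nonnegative in $L^2(\mathcal S)$.

**Lemma 4.1.** *Let Assumption 1 and (4.1) hold with $\eta$ sufficiently small. Then $P_Y$ is well defined, and (3.6) holds for $P_Y$ when $s\ge j_0$. For $v\in\mathcal U_Z$, with $C$ independent of $\eta$,*
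$$\|v\|_2\le C\big(\|\mathcal L_Zv\|_0+\|v\|_0\big),\qquad\|(\mathcal L_Y-\mathcal L_Z)v\|_0\le C\eta\|v\|_2.\tag{4.3}$$

*Proof.* Let $\Pi w$ equal $w(y_i)$ on $V_i$, so that $(v,w)_Y=(\Pi v,\Pi w)$. Cover $\mathcal S$ by balls of radius $\delta_Y$ whose doubles have bounded overlap. The scaled Sobolev–Poincaré inequality bounds the oscillation of $w$ on each double. Summing gives
$$\|w-\Pi w\|_0\le C\sum_{i=1}^{j_0}\delta_Y^i\|w\|_i.$$
By Thm. 3.5, every $v\in\mathcal U_Z$ satisfies
$$\|v-\Pi v\|_0\le C\eta\|v\|_0,\qquad\|\mathcal Lv-\Pi\mathcal Lv\|_0\le C\eta\|v\|_2.\tag{4.4}$$
Thus $\|\cdot\|_Y$ and $\|\cdot\|_0$ are equivalent on $\mathcal U_Z$, and
$$\|P_Yw\|_0\le C\|w\|_Y\le C\sum_{i=0}^{j_0}h_Z^i\|w\|_i.\tag{4.5}$$
Since $g-P_Yg=(g-Pg)-P_Y(g-Pg)$, Thms. 3.5 and 3.6 give (3.6) for $P_Y$.

Next, let $w$ solve $(1+\mathcal L)w=(1+\mathcal L_Z)v$. Then $v$ is the Ritz projection of $w$, so $\|w-v\|_1\le C\|w-Pw\|_1\le Ch_Z\|w\|_2$. Therefore
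$$\|v\|_2\le\|Pw\|_2+Ch_Z^{-1}\|v-Pw\|_1\le C\|w\|_2.$$
Elliptic regularity gives the first part of (4.3).

Finally, put $F:=\mathcal Lv-\mathcal L_Zv$ and $e:=(\mathcal L_Y-\mathcal L_Z)v=P_YF$. Since $(F,e)=0$, (4.4) gives
$$\|e\|_Y^2=(\Pi F-F,\Pi e)+(F,\Pi e-e)\le C\eta\|v\|_2\|e\|_0.\qquad∎$$

In particular, every eigenvalue $\mu$ of $\mathcal L_Y$ satisfies $\operatorname{dist}(\mu,[0,\infty))\le C\eta(1+|\mu|)$. So (4.2) has no rapidly growing spurious modes.

### 4.3. Convergence estimate

We measure errors by the functional used in [3],
$$\mathcal E[e]:=\sup_{0\le t\le T}\|e\|_1^2+\int_0^T\big(\|e\|_2^2+\|\dot e\|_0^2\big)\,dt.$$

**Theorem 4.2.** *Let Assumption 1 hold. There is $\eta>0$, independent of $Z$, $\varepsilon$, $m$ and $r$, such that under (4.1) the solution of (4.2) satisfies*
$$\mathcal E[u_Z-u^*]^{1/2}\le Ch_Z^{m-2}\big(\|u^*\|_{L^2(0,T;H^m)}+\|\dot u^*\|_{L^2(0,T;H^{m-2})}\big)$$
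*and*
$$\mathcal E[u_Z-u^*]^{1/2}\le C\exp\big(-c\min\{h_Z^{-1},(\varepsilon h_Z)^{-\kappa}\}\big)\,\|u^*\|_{H^1(0,T;\mathcal A_r(\mathcal S))},$$
*whenever the norms on the right are finite.*

*Proof.* Let $e\in H^1(0,T;\mathcal U_Z)$ with $e(0)=0$. Then
$$\int_0^t\|\dot e+\mathcal L_Ze\|_0^2=\int_0^t\big(\|\dot e\|_0^2+\|\mathcal L_Ze\|_0^2\big)+(\mathcal Le(t),e(t)).$$
Together with $\|e(t)\|_0^2\le T\int_0^T\|\dot e\|_0^2$ and (4.3), this gives
$$\mathcal E[e]\le C\int_0^T\|\dot e+\mathcal L_Ze\|_0^2\le C\int_0^T\|\dot e+\mathcal L_Ye\|_0^2+C\eta^2\mathcal E[e].\tag{4.6}$$
Choose $\eta$ so that the last term can be absorbed. Only Sobolev indices up to $j_0+2$ enter this choice.

Now take $e:=u_Z-P_Yu^*$. Subtracting the projection of (1.1) from (4.2) gives
$$\dot e+\mathcal L_Ye=\varrho:=P_Y\mathcal L(u^*-P_Yu^*),\qquad e(0)=0.$$
By (4.5) and Lem. 4.1,
$$\|\varrho\|_0\le Ch_Z^{m-2}\|u^*\|_m\qquad\text{and}\qquad\|\varrho\|_0\le Ce^{-ck}\|u^*\|_{\mathcal A_r}.\tag{4.7}$$
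Hence (4.6) bounds $\mathcal E[e]$ as required.

It remains to bound $\mathcal E[u^*-P_Yu^*]$. In the Sobolev case, use (3.6) for $P_Y$ with $(j,s)=(1,m-1)$, $(2,m)$ and $(0,m-2)$, and the embedding of $L^2(0,T;H^m)\cap H^1(0,T;H^{m-2})$ into $C([0,T];H^{m-1})$. In the analytic case, use the second part of (3.6). ∎

The same bounds hold for the space-time least-squares formulation of [3], with quasi-uniform $Y$, unweighted residuals and initial value $P_Yg$. Indeed, by minimality and (4.5), the right side of (4.6) is then controlled by the discrete residual of $P_Yu^*$.

## 5. Fully discretized solution

Let $t_j=j\tau\le T$. For $1\le p\le6$, let $D_\tau$ be the backward difference formula of order $p$, with generating polynomial $\gamma(\zeta)=\sum_{l=1}^p(1-\zeta)^l/l$. Given the starting values $U^j=P_Yu^*(t_j)$ for $j<p$, define $U^j\in\mathcal U_Z$ by
$$D_\tau U^j+\mathcal L_YU^j=P_Yf(t_j),\qquad j\ge p.\tag{5.1}$$

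**Theorem 5.1.** *Let Assumption 1 and (4.1) hold with a sufficiently small fixed $\eta$, and let $u^*\in C^{p+1}([0,T];C(\mathcal S))$. Then (5.1) is uniquely solvable, with no condition relating $\tau$ to $h_Z$, and*
$$\max_j\|U^j-u^*(t_j)\|_1\le C\big(\tau^p\|\partial_t^{p+1}u^*\|_{L^\infty}+E_Z\big).$$
*Here $E_Z$ is either $h_Z^{m-2}\sup_t\|u^*\|_m$ or $e^{-ck}\sup_t\|u^*\|_{\mathcal A_r}$.*

*Proof.* We use discrete maximal regularity; compare [14]. The formula is $A(\alpha)$-stable and strongly zero-stable [9]. Hence, for $|\zeta|<1$ and $\mu\ge0$,
$$|1-\zeta|/\tau+\mu\le C|\gamma(\zeta)/\tau+\mu|.$$
Let $e^j\in\mathcal U_Z$ vanish for $j<p$. Diagonalizing $\mathcal L_Z$ and applying Parseval's identity to generating functions gives
$$S_J:=\tau\sum_{j=p}^J\Big(\Big\|\frac{e^j-e^{j-1}}\tau\Big\|_0^2+\|\mathcal L_Ze^j\|_0^2\Big)\le C\tau\sum_{j=p}^J\|D_\tau e^j+\mathcal L_Ze^j\|_0^2.$$
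For $j\le J$, telescoping gives $\|e^j\|_0^2\le TS_J$ and $(\mathcal Le^j,e^j)\le S_J$. By (4.3), replacing $\mathcal L_Z$ by $\mathcal L_Y$ on the right costs $C\eta^2S_J$, which is absorbed. Therefore
$$\|e^J\|_1^2\le C\tau\sum_{j=p}^J\|D_\tau e^j+\mathcal L_Ye^j\|_0^2.$$
This proves unique solvability. For $e^j=U^j-P_Yu^*(t_j)$, the expression inside the last norm equals $\varrho(t_j)+P_Y(\dot u^*-D_\tau u^*)(t_j)$. Apply (4.7), Taylor's formula and Lem. 4.1. ∎

## 6. Boundary value problems

In this section, Assumption 1 is replaced by $0<\varepsilon\le\varepsilon_0$, and constants may depend on $\varepsilon_0$. Then $\Lambda\ge cn$, and all potentials are holomorphic and uniformly bounded on a fixed complex neighborhood of $\mathbb B$.

### 6.1. Local sampling

The next lemma is an interior form of the sampling inequalities in [16, 23]. We need the bounded constant in front of the samples.

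**Lemma 6.1.** *Let $F$ be holomorphic, with $|F|\le b$, on the complex ball of radius $t$ about a real point $x$. Let $X$ be a set of real points such that every point of the real ball $B(x,t/2)$ is within $\delta$ of $X$. Then*
$$|F(x)|\le2\|F\|_{\infty,X\cap B(x,t)}+Cbe^{-ct/\delta}.$$

*Proof.* Normalize $x=0$ and $t=2$. Put $K:=\lfloor1/(40\delta)\rfloor$; we may assume $K\ge1$. The Taylor polynomial $p$ of degree $K$ satisfies $|F-p|\le2^{-K}b$ on the real unit ball $B$.

Let $w(y):=p(y)(1-|y|^2)^K$. Chebyshev's bound gives $\|p\|_{\infty,B}\le4^K\|p\|_{\infty,B/2}$, so $|w|$ attains its maximum at a point where $1-|y|^2\ge3/16$. Within distance $\delta$ of that point, Bernstein's inequality on chords bounds the directional derivatives of $w$ by $9K\|w\|_{\infty,B}$. Hence
$$|F(0)|=|w(0)|\le\|w\|_{\infty,B}\le2\|p\|_{\infty,X\cap B}.\qquad∎$$

It follows that centers in any fixed subregion suffice for approximation everywhere.

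**Lemma 6.2.** *Let $E$ be $\mathbb B$ or an algebraic surface, and let $D\subset E$ be nonempty and relatively open. There are $\theta_D,c>0$ with the following property. If $n$ is large, every point of $D$ is within $1/n$ of a finite set $Z\subset E$, $\operatorname{supp}\nu\subset E$ and $U^\nu|_Z=0$, then*
$$|\hat\nu(\xi)|\le e^{-cn}\qquad\text{for }|\xi|\le\theta_Dn.$$

*Proof.* Define $\Gamma$ and $\Lambda$ with this $n$. Take a small coordinate ball $D'$ whose double lies in $D$. Lem. 6.1 gives
$$\|F\|_{\infty,D'}\le2\|F\|_{\infty,Z}+Ce^{-cn}\sup|F|,\tag{6.1}$$
where the supremum is over a fixed complex neighborhood of $D'$ in the chart. The bound (2.4) also holds for $E=\mathbb B$, with $\varphi$ the identity. Thus, for a small fixed $\theta$, polynomials of degree at most $\theta n$ satisfy $\|p\|_{\infty,D'}\le4\|p\|_{\infty,Z}$.

If $\Gamma\ge C_\theta n$, this and (3.2) give $\|U^\nu\|_{\infty,D'}\le e^{-c\Lambda}$. Otherwise $\Lambda\le Cn$, and the same bound follows from (6.1) with $F=U^\nu$. The two-constants theorem, applied along a finite chain of balls in the connected set $E$, propagates the bound to $E$ with a smaller $c$. Now use (3.4). ∎

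### 6.2. Stability and convergence

Let $\Omega$ be a $C^2$ domain with closure in the interior of $\mathbb B$. Consider
$$Lu:=-\sum a_{ij}\partial_i\partial_ju+\sum a_i\partial_iu+a_0u=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega.$$
We assume that $L$ is uniformly elliptic, $a_0\ge0$, and the coefficients lie in $\mathcal A_r(\overline\Omega)$. Constants may now depend on $\Omega$ and $L$. The maximum principle gives
$$\|v\|_{\infty,\Omega}\le C\|v\|_L,\qquad\|v\|_L:=\|Lv\|_{\infty,\Omega}+\|v\|_{\infty,\partial\Omega}.\tag{6.2}$$

Let $Z\subset\overline\Omega$ be quasi-uniform, with $n=1/h_Z$. Let $Y\subset\overline\Omega$ and $Y'\subset\partial\Omega$ have fill distances at most $h_Y$ in $\overline\Omega$ and $\partial\Omega$, respectively. The least-squares Kansa solution $u_Z\in\mathcal U_Z$ minimizes
$$\sum_{y\in Y}|Lu(y)-f(y)|^2+\sum_{y\in Y'}|u(y)-g(y)|^2.$$

**Theorem 6.3.** *There is $\eta>0$ such that, if $h_Y\le\eta h_Z$ and $0<\varepsilon\le\varepsilon_0$, then*
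$$\|u\|_L\le Ce^{Ch_Y/h_Z^2}\big(\|Lu\|_{\infty,Y}+\|u\|_{\infty,Y'}\big)\qquad\text{for all }u\in\mathcal U_Z.\tag{6.3}$$
*The solution $u_Z$ is unique, and if $u^*\in\mathcal A_r(\overline\Omega)$, then*
$$\|u_Z-u^*\|_L\le C(|Y|+|Y'|)^{1/2}e^{-c/h_Z}\|u^*\|_{\mathcal A_r}.$$
*There are also sets $Y,Y'$ with $O(|Z|)$ points for which (6.3) holds without the exponential factor.*

*Proof. Step 1: reduction to polynomials.* For $\theta\ge1$, there is a polynomial of degree at most $\theta n$ within $e^{-c\theta\Lambda}$ of $\Phi$ in $C^3(\{|x|\le1\})$. If $\Gamma\ge C_\theta n$, this is (3.2). Otherwise $\Lambda\le Cn$, and it follows from the geometric convergence of polynomial approximations to a function analytic near a real compact set.

Take $\theta$ large and use (3.5). Each $u\in\mathcal U_Z$ then has a polynomial approximant $p$ of degree $O(n)$ with
$$\|u-p\|_{C^3(\mathbb B)}\le e^{-n}\|u\|_{\infty,Z}.\tag{6.4}$$
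Approximate the coefficients of $L$ within $e^{-2n}$ by polynomials of degree $O(n)$, and use Markov's inequality $\|p\|_{C^2(\overline\Omega)}\le Cn^4\|p\|_{\infty,\Omega}$. This gives a polynomial $q$ with
$$\|Lu-q\|_{\infty,\Omega}\le Ce^{-n}\|u\|_{\infty,\Omega}.\tag{6.5}$$
Let $K=O(n)$ bound the degrees of $p$ and $q$.

*Step 2: sampling the polynomials.* The set $\overline\Omega$ is a union of closed balls of one fixed radius. Rescale such a ball to the unit ball $B$. By Lundin's formula [13, Sect. 5.4], $|q|\le e^{CK\sqrt t}\|q\|_{\infty,B}$ within complex distance $t$ of $B$. Use this for both $(1-t)B$ and $B$, and apply Lem. 6.1 at the points of $(1-t)B$. For $t\le1/2$,
$$\|q\|_{\infty,B}\le e^{CK\sqrt t}\Big(2\|q\|_{\infty,Y}+Ce^{-ct/h_Y+CK\sqrt t}\|q\|_{\infty,B}\Big).$$
Choose $t=b(K^2h_Y^2+h_Y)$. Then $t/h_Y=b(K^2h_Y+1)$ and $K\sqrt t\le2\sqrt b\,(K^2h_Y+1)$. For a large fixed $b$ the last term is absorbed, and $t\le1/2$ if $\eta$ is small. Hence
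$$\|q\|_{\infty,\Omega}\le Ce^{CK^2h_Y}\|q\|_{\infty,Y}.\tag{6.6}$$

At a boundary point, the tangent directions of $\partial\Omega$ are those of an inscribed ball. Bernstein's inequality on its great circles bounds the tangential derivatives of $p$ by $CK\|p\|_{\infty,\Omega}$. Therefore
$$\|p\|_{\infty,\partial\Omega}\le\|p\|_{\infty,Y'}+CKh_Y\|p\|_{\infty,\Omega}.$$
Combining these estimates gives (6.3) with the additional term $C(\eta+e^{(C\eta-1)n})\|u\|_{\infty,\Omega}$. By (6.2), this term is absorbed for small $\eta$.

A $C^2$ domain also has sets of $O(K^d)$ points on which (6.6) holds with a constant independent of $K$ [20]. Taking such a set as $Y$ proves the last assertion.

*Step 3: convergence.* By Lem. 6.2 and (3.1), plane waves with $|\xi|\le\theta_Dn$ can be approximated from $\mathcal U_Z$ within $e^{-cn}$ on $\mathbb B$. The errors are $O(n^6)$ in $C^3(\mathbb B)$, by (6.4) and Markov's inequality. Interpolation shows that they are exponentially small in $C^2(\mathbb B)$. Lem. 2.1 now gives
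$$\inf_{v\in\mathcal U_Z}\|w-v\|_{C^2(\overline\Omega)}\le Ce^{-cn}\|w\|_{\mathcal A_r(\overline\Omega)}.\tag{6.7}$$
Take such a $v$ for $w=u^*$. By minimality, the sampled values of $L(u_Z-v)$ and $u_Z-v$ are at most $C(|Y|+|Y'|)^{1/2}e^{-cn}\|u^*\|_{\mathcal A_r}$. Apply (6.3), and choose $\eta$ so that $Ch_Y/h_Z^2\le cn/2$. ∎

## 7. Examples

Each example is a proved statement about a limit of the preceding theorems. The kernel is any one from Sect. 2.2, and $\varepsilon$ is fixed.

### Example 1: Divergence without overtesting

*On every algebraic surface, there are quasi-uniform sets $Z$ with $h_Z\to0$ and an analytic function $g$ whose interpolants satisfy $\limsup e^{-c/h_Z}\|I_Zg\|_0=\infty$.*

For $Y=Z$, the initial value in (4.2) is $I_Zg$. The method therefore diverges for the analytic solution $u^*=g$, to which it converges exponentially under (4.1). Univariate Runge phenomena for Gaussians are studied in [21].

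*Proof.* Fix an open set $D\subset\mathcal S$ and a point $x_0\in\mathcal S\setminus\overline D$. Put $b:=\max\{1,2b_0/\theta_D\}$. Let $X\ni x_0$ be a maximal $b/n$-separated subset of $\mathcal S$. Obtain $Z$ from $X\setminus\{x_0\}$ by adding a maximal family of points of $D$ that preserves $1/n$-separation. Then $h_Z\asymp1/n$, and the mesh ratio is bounded.

By (D), there is $\ell=\sum_{x\in X}c_x\psi(\theta_Dn(\cdot-x)/2)$ with $\sum|c_x|\le2$, $\ell(x_0)=1$, and $\ell=0$ on $X\setminus\{x_0\}$. Put
$$w(x):=\ell(x)\Big(\frac1d\sum_{i=1}^d\cos(x_i-x_{0,i})\Big)^{\lfloor\theta_Dn/2\rfloor}.$$
Then $w(x_0)=1$ and $\|w\|_{\infty,Z}\le Ce^{-cn}$. Also, $w$ is the Fourier transform of a uniformly bounded measure on $\{|\xi|\le\theta_Dn\}$. Lem. 6.2 and (3.1) give $u\in\mathcal U_Z$ with $u(x_0)\ge1/2$ and $\|u\|_{\infty,Z}\le Ce^{-cn}$. By Thm. 3.5, $\|u\|_0\ge cn^{-M}$.

Using (D) again, interpolate $u|_Z$ by a combination $g_n$ of the functions $\psi(b_0n(\cdot-z))$. For a sufficiently small fixed $r'$,
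$$\|g_n\|_{\mathcal A_{r'}}\le Cn^de^{b_0r'n-cn}\le e^{-cn/2}.$$
Since $I_Zg_n=u$, the operators $e^{-cn/4}I_Z:\mathcal A_{r'}\to L^2$ have unbounded norms. Apply the uniform boundedness principle. ∎

### Example 2: A fixed kernel on a surface that is only smooth

*There are a $C^\infty$ surface, quasi-uniform sets $Z_j,Y_j$ with $h_{Z_j}\to0$, and nonzero $u_j\in\mathcal U_{Z_j}$ such that, for every $N$,*
$$h_{Y_j}=o(h_{Z_j}^N),\qquad\|u_j\|_{\infty,Y_j}=o\big(h_{Z_j}^N\|u_j\|_{\infty,\mathcal S}\big).$$

Thus Assumption 1 must relate the shape parameter to the regularity of the surface. Otherwise, no polynomial amount of overtesting guarantees stability.

*Proof.* Fix a point $e$ of the unit sphere in $\mathbb R^3$. Let $\mathcal S$ be the radial graph of
$$R(\vartheta)=\tfrac14+\sum_iH_i\exp\big(-n_i^{3i}|\vartheta-e|^2\big),\qquad H_i:=n_i^{-4i^2}.$$
Choose the $n_i$ inductively, so large that the $i$th term has $C^i$-norm at most $2^{-i-4}$ and $\sum_{i>j}H_i\le e^{-n_j}$. Let $R_j$ be the sum truncated to $i<j$, and let $\mathcal S_j$ be its graph, which is analytic. Below, $n=n_j$, and $c_j,C_j$ depend only on $R_j$.

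Let $Z_j$ be the lift to $\mathcal S$ of a maximal $1/n$-separated set containing $e$. Let $Y_j$ be the lift of a maximal $n^{-j}$-separated set containing $e$, with $e$ removed. Apart from the pole $R(e)e$, every point of $E:=Y_j\cup Z_j$ lies within $2e^{-n}$ of $\mathcal S_j$.

Suppose that $\operatorname{supp}\nu\subset E$ and $U^\nu|_{Z_j}=0$. Potentials are uniformly Lipschitz, so Lem. 6.1 on $\mathcal S_j$ gives $\|U^\nu\|_{\infty,E}\le C_je^{-c_jn}$. By (3.3), $|\hat\nu(\xi)|\le C_je^{-c_jn}$ for $|\xi|\le n^{1/3}$, with new constants.

Apply Lem. 2.1 to $G(x):=|x|-R_j(x/|x|)$ on the shell $\{1/4\le|x|\le1/2\}$, and then use (3.1). We obtain $u_j\in\mathcal U_{Z_j}$ with
$$\|u_j-G\|_{\infty,E}\le C_je^{-c_jn^{1/3}}.$$
But $|G|\le2e^{-n}$ on $Y_j$, whereas $G\ge H_j$ at the pole. Taking each $n_j$ large enough proves the claim. ∎

### Example 3: Sharpness of the boundary factor

*Let $\Omega$ be a ball and $L=-\Delta$. For each spacing $h_Y\le h_Z$, there are quasi-uniform test sets with fill distance comparable to $h_Y$ for which the best constant in (6.3) is at least $c\exp(ch_Y/h_Z^2)$.*

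For general quasi-uniform test points, uniform stability therefore needs $h_Y\lesssim h_Z^2$, although linear overtesting already gives exponential convergence.

*Proof.* Let $\Omega=\{|x|<R\}$. Place $Y$ on the spheres $|x|=Ri/J$, $0\le i\le J$, where $J=\lceil1/h_Y\rceil$. Put $K=\lfloor\theta n\rfloor$ with $\theta$ small. By Coppersmith and Rivlin [6], some polynomial of degree $K$ is bounded by one at the points $i/J$, $|i|\le J$, and has maximum modulus at least $ce^{cK^2/J}$ on $[-1,1]$.

Square its even or its odd part, whichever is larger, and evaluate at $|x|/R$. This gives a polynomial $q$ with $\|q\|_{\infty,Y}\le1$ and $b:=\|q\|_{\infty,\Omega}\ge ce^{cK^2/J}$. The solution of $-\Delta w=q$, $w|_{\partial\Omega}=0$, is a polynomial of degree at most $2K+2$. Hence $\|w\|_{\mathcal A_r}\le e^{CK}b$.

For small $\theta$, (6.7) gives $u\in\mathcal U_Z$ with $\|u-w\|_L\le e^{-cn/2}b$. Then $\|u\|_L\ge b/2$, while the sampled norm in (6.3) is at most $1+e^{-cn/2}b$. Since $K^2/J\le n$, the claim follows. ∎

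## 8. Conclusions

Under Assumption 1, multiquadric and Gaussian trial spaces obey the inverse and approximation inequalities of a spectral space of degree $1/h_Z$ (Thms. 3.5 and 3.6). Linear overtesting then gives exponential convergence for surface diffusion (Thms. 4.2 and 5.1), and it does so for elliptic boundary value problems as well (Thm. 6.3). On algebraic surfaces and in domains, the estimates are uniform in the flat limit.

Two limitations remain. The oversampling constant is not explicit, so we do not justify a particular ratio such as the 120% used in [3]. Also, our stability estimates concern the trial space in exact arithmetic. Lem. 3.4 shows that the basis of translates is exponentially ill-conditioned, so realizing the exponential rates requires extended precision or a stable basis such as that of [7].
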